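\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Optimal rate for anisotropic threshold dynamics]{The optimal rate of convergence of threshold dynamics for forced anisotropic mean curvature flows past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Threshold dynamics; anisotropic mean curvature flow; heavy-tailed kernels; viscosity solution; rate of convergence; interposition.}
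\subjclass[2020]{35D40, 35K93, 53E10, 65M15}

\begin{document}

\begin{abstract}
Bulanyi and Ruffini proved that threshold dynamics with anisotropic kernels decaying like $|x|^{-N-\alpha}$, $\alpha\in[1,2)$, converges to the level set solution of a forced anisotropic mean curvature flow. We determine the order of this convergence, for a larger class of kernels and for every $\alpha\in[1,3)$. For Lipschitz initial data and a bounded Lipschitz force, the uniform error with time step $h$ is $O(h^{(\alpha-1)/(2\alpha+2)})$ if $\alpha>1$ and $O(|\ln h|^{-1/2})$ if $\alpha=1$, and these orders cannot be improved. Nothing is assumed about the limit fronts, which may be unbounded, become singular, or fatten. For mean convex sets we deduce that the discrete and continuous fronts differ by a time lag of at most the same order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{General discussion}
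Threshold dynamics moves a set by convolving its characteristic function with a kernel and taking a superlevel set of the result. We ask how far the sets so produced can be from the limit curvature flow, when that flow is allowed to develop singularities.

The scheme with the Gaussian kernel is due to Merriman, Bence and Osher \cite{MBO}, and its convergence to the level set mean curvature flow to Evans \cite{Evans} and to Barles and Georgelin \cite{BG}. Ishii, Pires and Souganidis \cite{IPS} treated anisotropic kernels with finite second moment. Caffarelli and Souganidis \cite{CS} considered the fractional heat kernels, which decay like $|x|^{-N-\alpha}$, and found a nonlocal limit for $\alpha<1$ and a local one for $\alpha\in[1,2)$. Anisotropy and forcing were added by Chambolle, Novaga and Ruffini \cite{CNR} in the first regime, and by Bulanyi and Ruffini \cite[Theorem~1.3]{BR} in the second. The latter theorem is our starting point. Its proof follows the compactness method of \cite{BS} and gives no error bound.

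Error bounds are available when the limit is smooth. K.~Ishii \cite{KI} found the optimal rate of the Gaussian scheme for smooth compact flows; see also Swartz and Yip \cite{SY}. For a variant based on the signed distance function, Ishii and Kimura \cite{IK} obtained the rate for smooth forced flows, and a local estimate near regular portions of a generalized flow. Past singularities, Goto, Ishii and Ogawa \cite{GIO} analyzed the Gaussian scheme through the distance function to the generalized front, a method that relies on the heat equation. More recent results past singularities concern the convergence of energies, for mean convex sets (Fuchs and Laux \cite{FL}) and for a time-continuous median filter (Kr\"amer and Laux \cite{KL}). We know of no earlier rate of convergence to the level set solution for the schemes of \cite{CS,BR}, or for general anisotropic kernels. We prove such a rate here, and we show that it is optimal for the schemes of \cite{CS,BR}.

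\subsection{Mathematical setting of the problem}
Let $N\geq2$, $\alpha\in[1,3)$ and $m=\lfloor\alpha\rfloor\in\{1,2\}$. We consider a continuous, even, nonnegative function $P\in W^{m,\infty}(\R^N)$ such that $P(0)>0$ and
\begin{equation}\label{decay}
|D^jP(x)|\leq C(1+|x|)^{-N-\alpha-j}\quad\text{for a.e. }x\text{ and }0\leq j\leq m.
\end{equation}
For $p\neq0$ we put
\begin{equation}\label{coeff}
\mu(p)=\Big(2\int_{p^\perp}P\,d\mathcal H^{N-1}\Big)^{-1}
\quad\text{and, if }\alpha>1,\quad
\A(p)=\int_{p^\perp}x\otimes x\,P(x)\,d\mathcal H^{N-1}(x).
\end{equation}
If $\alpha=1$, we require instead that there be matrices $\A(p)\geq c\,(\Id-|p|^{-2}p\otimes p)$, with $c>0$, such that
\begin{equation}\label{logmoment}
\Big|\int_{p^\perp\cap B_\varrho}x\otimes x\,P(x)\,d\mathcal H^{N-1}(x)-\A(p)\ln\varrho\Big|\leq C\quad\text{for all }\varrho\geq1,\ p\neq0.
\end{equation}
We call such a kernel \emph{admissible of order $\alpha$}.

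\begin{rem}\label{rem:kernels}
For every norm $\mathcal N$, smooth or not, and every $\alpha\in[1,2)$, the kernel $P=(1+\mathcal N^{N+\alpha})^{-1}$ of \cite{BR} is admissible, and $\mu$, $\A$ are the coefficients found there. Indeed, \eqref{decay} holds because $\mathcal N$ is Lipschitz and comparable to $|\cdot|$. For $\alpha=1$, the integral in \eqref{logmoment} equals
\[
\int_{\mathbb S^{N-1}\cap p^\perp}\frac{\ln(1+(\varrho\,\mathcal N(\theta))^{N+1})}{N+1}\,\frac{\theta\otimes\theta}{\mathcal N(\theta)^{N+1}}\,d\mathcal H^{N-2}(\theta),
\]
and the first fraction is $\ln\varrho+O(1)$. The fractional heat kernels of \cite{CS} are admissible too (see \cite{BJ} for the bounds). So is $(1+\mathcal N^{N+\alpha})^{-1}$ for $\alpha\in[2,3)$, if $\mathcal N$ is $C^2$ away from the origin. All these kernels also satisfy
\begin{equation}\label{heavy}
P(x)\geq c(1+|x|)^{-N-\alpha}\quad\text{for some }c>0.
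\end{equation}
\end{rem}

Fix $T,\Lambda>0$. The force is a uniformly continuous function $g$ on $\R^N\times[0,T]$ with
\begin{equation}\label{force}
|g(x,t)|\leq\Lambda,\qquad |g(x,t)-g(y,t)|\leq\Lambda|x-y|,
\end{equation}
and the initial datum is a uniformly continuous function $u_0$ on $\R^N$. We write
\[
\omega_g(s)=\sup_{x\in\R^N,\,|t-t'|\leq s}|g(x,t)-g(x,t')|,\qquad \omega_0(s)=\sup_{|x-y|\leq s}|u_0(x)-u_0(y)|.
\]
A small time step $h$ determines the width $\ell\in(0,1/2)$ of the kernel through
\begin{equation}\label{width}
h=\ell^2L,\qquad L=\begin{cases}1&\text{if }\alpha>1,\\ |\ln\ell|&\text{if }\alpha=1.\end{cases}
\end{equation}
With $J_h(x)=\ell^{-N}P(x/\ell)$ and the convention $\sign0=-1$, the scheme of \cite{BR} is
\begin{equation}\label{scheme}
u_h(\cdot,(n+1)h)=\sign\Big(J_h*u_h(\cdot,nh)+\frac h\ell\,g(\cdot,nh)\Big).
\end{equation}
Here $u_h(\cdot,0)$ may be any measurable function with values in $[-1,1]$ that equals $1$ on $\{u_0>0\}$ and $-1$ on $\{u_0<0\}$. We compare $u_h$ with the uniformly continuous viscosity solution $u$ of
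\begin{equation}\label{pde}
\partial_tu=\mu(Du)\big(\tr(\A(Du)D^2u)+g|Du|\big),\qquad u(\cdot,0)=u_0.
\end{equation}

\subsection{Main results}
Define
\begin{equation}\label{rho}
\rho_h=\ell\,h^{-\frac1{1+\alpha}}=\begin{cases}h^{\frac{\alpha-1}{2(\alpha+1)}}&\text{if }\alpha>1,\\[2pt] |\ln\ell|^{-\frac12}\sim\sqrt2\,|\ln h|^{-\frac12}&\text{if }\alpha=1,\end{cases}
\qquad \delta_h=\rho_h+\omega_g(h).
\end{equation}

\begin{theorem}\label{thm:main}
Let $P$ be admissible of order $\alpha\in[1,3)$ and let $g$ satisfy \eqref{force}. There exist $C,h_0>0$, depending only on $N,\alpha,P,\Lambda$ and $T$, such that for every uniformly continuous $u_0$, every $h<h_0$, every $n$ with $nh\leq T$ and every $x\in\R^N$,
\[
u_h(x,nh)=\begin{cases}1&\text{if }u(x,nh)>\omega_0(C\delta_h),\\ -1&\text{if }u(x,nh)<-\omega_0(C\delta_h).\end{cases}
\]
\end{theorem}

Letting $h\to0$ we recover the conclusion of \cite[Theorem~1.3]{BR}, namely that $u_h\to\pm1$ locally uniformly in $\{\pm u>0\}$. To express the estimate in the supremum norm, we run the scheme on all levels. Let $u_h^s$ solve \eqref{scheme} with $u_h^s(\cdot,0)=\sign(u_0-s)$, and set
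\[
v_h(x,nh)=\sup\{s\in\R:u_h^s(x,nh)=1\}.
\]
Theorem~\ref{thm:main}, applied to $u_0-s$ for each $s$, gives the following.

\begin{cor}\label{cor:sup}
Under the assumptions of Theorem~\ref{thm:main},
\[
\sup_{nh\leq T}\ \sup_{x\in\R^N}|v_h(x,nh)-u(x,nh)|\leq\omega_0(C\delta_h).
\]
In particular, the error is $O(\rho_h)$ if $u_0$ is Lipschitz and $g$ is $\frac14$-H\"older in time, uniformly in $x$.
\end{cor}

This order is attained by every kernel listed in Remark~\ref{rem:kernels}.

\begin{theorem}\label{thm:sharp}
Let $P$ be admissible of order $\alpha\in[1,3)$ and satisfy \eqref{heavy}. Let $g=0$ and $u_0(x)=-|x_1|$. There exist $c,n_0>0$, independent of $h$, such that
\[
u(0,nh)-v_h(0,nh)\geq c\,(nh)^{\frac1{1+\alpha}}\rho_h\quad\text{for all }n\geq n_0.
\]
\end{theorem}

\begin{rem}
The term $\omega_g(h)$ cannot be dropped either. For $g=\theta|\sin(\pi t/h)|$ with $0<\theta\leq\Lambda$ we have $\omega_g(h)=\theta$. The scheme leaves half-spaces at rest, whereas \eqref{pde} moves them with mean speed $2\mu\theta/\pi$.

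The theorem in \cite{BR} is stated for continuous $g$ and presupposes that \eqref{pde} is well posed. Our condition \eqref{force} is more restrictive, but it is the usual hypothesis for well-posedness, and some condition of this kind is needed: for $g=-\sign(x_1)\min\{1,|x_1|^{1/2}\}$, distinct level planes of $u_0=-x_1$ collide in finite time.
\end{rem}

\begin{rem}
An even nonnegative Schwartz function with $P(0)>0$ is admissible of every order $\alpha\in(1,3)$, and the scheme does not depend on which order is chosen. For such kernels we obtain the rate $O(h^\beta)$ for every $\beta<1/4$. We do not claim that this is optimal, in particular not for the Gaussian.
\end{rem}

Our proof is a quantitative form of Ilmanen's proof of the avoidance principle \cite{Ilmanen} (see also Hershkovits and White \cite{HW}), in which a regular hypersurface is placed between two weak flows and evolved for a short time. We place it between the level set flow and the discrete flow, with curvature $O(1/r)$ and with no loss of distance. It then stays regular for a time of order $r^2$, and along it the scheme makes an average error of order $\ell^{1+\alpha}r^{-\alpha}$ per step. After that time we interpose a new hypersurface. The errors of successive stages essentially add up, and their total $h^{-1}\ell^{1+\alpha}r^{-\alpha}$ equals $r$ precisely when $r=\rho_h$.

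Section~\ref{sec:conv} proves both theorems, given the existence of the regular flows, which are constructed in Section~\ref{sec:barriers}. Section~\ref{sec:mc} treats mean convex sets.

\section{Preliminaries}
\subsection{Conventions and Notation}
\emph{Conventions:} unless stated otherwise, $C$ and $c$ are positive constants depending only on $N,\alpha,P,\Lambda,T$, and ``$h$ small'' refers to a threshold with the same dependence. We fix
\begin{equation}\label{exponents}
\gamma=\frac{3+\alpha+m}2\in(1+\alpha,2+m),\qquad \eps=\frac{4-\gamma}{10}\in\Big(0,\frac15\Big),\qquad\text{so that}\quad\frac{\gamma-2}2=1-5\eps.
\end{equation}
\emph{Notation:} $B_s$ and $B'_s$ are the open balls of radius $s$ about the origin in $\R^N$ and $\R^{N-1}$. We write $x=(x',x_N)$, $Z_R=B_R'\times(-R,R)$ and $\chi_E=\mathbf 1_E-\mathbf 1_{E^c}$. Sums of sets are Minkowski sums, so that $A+B_d\subset E$ means $\dist(A,E^c)\geq d$. The norm $\|\cdot\|_{C^s}$ is the full H\"older norm in the space variables only. For $s\in(1,2)$, $\mathcal C^s$ is the parabolic H\"older space $C^{s,s/2}$.

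\subsection{Definitions}
The functions $\mu$ and $\A$ are even and $0$-homogeneous, $c\leq\mu\leq C$, $\A(p)p=0$, and $\A(p)$ is uniformly positive definite on $p^\perp$. Moreover, $\mu,\A\in C^{m-1,1}(\mathbb S^{N-1})$. To see this, write $p=Qe_N$ with $Q\in SO(N)$ and parametrize $p^\perp$ by $Q(x',0)$. By \eqref{decay}, the $C^{m-1,1}$ norm of $Q\mapsto P(Q(x',0))$ is at most $C(1+|x'|)^{-N-\alpha}$, and this bound can be integrated in \eqref{coeff}. For $\alpha=1$ it shows that the integrals in \eqref{logmoment}, divided by $\ln\varrho$, are equi-Lipschitz for $\varrho\geq2$.

We use the following standard facts on geometric equations, valid for \eqref{pde} under \eqref{force}; see \cite{GGIS,BSS,Giga}.
\begin{itemize}
\item Each uniformly continuous datum has a unique uniformly continuous solution, whose modulus of continuity is controlled by that of the datum. Uniformly continuous sub- and supersolutions obey the comparison principle. Locally uniform limits of solutions are solutions.
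\item Composition with a continuous nondecreasing function preserves sub- and supersolutions. If $u$ is a solution, then $\mathbf 1_{\{u\geq s\}}$ is a subsolution.
\item The subsolution inequality at $(x_0,t_0)$ holds for test functions that are $C^2$ in $x$ and $C^1$ in $t$, and for maxima that are local and relative to $\{t\leq t_0\}$.
\end{itemize}

\begin{defn}
A \emph{subflow} is a compact set $A\subset\R^N\times[0,T]$ such that $\mathbf 1_A$ is a viscosity subsolution of the equation in \eqref{pde}. Its time slices are denoted by $A(t)$. A \emph{discrete superflow} is a sequence of measurable sets $E_n$ such that
\[
E_{n+1}\supset\Big\{J_h*\chi_{E_n}+\frac h\ell\,g(\cdot,nh)>0\Big\}\quad\text{whenever }(n+1)h\leq T.
\]
\end{defn}

Fix orthonormal coordinates. For $q\in\R^{N-1}$, let $a(q)$ be the upper left $(N-1)\times(N-1)$ block of $(\mu\A)(q,-1)$, and let $b(q)=\mu(q,-1)\sqrt{1+|q|^2}$. On $\{|q|\leq1\}$ the functions $a,b$ are bounded in $C^{m-1,1}$ and $a\geq c\,\Id$, uniformly in the choice of coordinates. A subflow $A$ has the following two properties at each $(x_0,t_0)\in A$ with $t_0>0$.
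\begin{itemize}
\item[(S1)] The point $(x_0,t_0)$ is a limit of points of $A\cap\{t<t_0\}$.
\item[(S2)] Suppose that $x_N\leq\psi(x',t)$ on $A\cap\{t\leq t_0\}$ near $(x_0,t_0)$, with equality and $D\psi=0$ at that point, where $\psi$ is a test function. Then $\partial_t\psi\leq\tr(a(0)D^2\psi)+b(0)g(x_0,t_0)$ there.
\end{itemize}
Indeed, if (S1) failed, the test function $t-t_0$ would give $1\leq0$, and (S2) comes from the test function $\psi-x_N$. By (S1) and compactness, once $A(t)$ is empty it remains so.

\begin{defn}\label{def:regular}
Let $\kappa\in[1/2,1]$, $R,\tau\in(0,1)$, $C_0\geq1$ and $f\in C(\R^N\times[0,\tau])$. A family $(U_t)_{t\in[0,\tau]}$ of nonempty bounded open sets is a \emph{regular flow} with data $(\kappa,f)$ and constants $(R,\tau,C_0)$ if the following hold.
\begin{itemize}
\item[(R1)] The Hausdorff distances between $U_t$ and $U_s$, and between $U_t^c$ and $U_s^c$, are at most $C_0|t-s|^{1-\eps}$.
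\item[(R2)] For each $t_0\in(0,\tau]$ and $x_0\in\partial U_{t_0}$ there are orthonormal coordinates with origin $x_0$ and a function $w$ on $B'_R\times(0,\tau]$ such that
\[
U_t\cap Z_R=\{x\in Z_R:x_N<w(x',t)\},\quad |w|\leq R/4,\quad|Dw|\leq1,
\]
$w(0,t_0)=0$ and $Dw(0,t_0)=0$. The function $w$ is a classical solution of
\begin{equation}\label{graph}
\partial_tw=\kappa\tr(a(Dw)D^2w)+b(Dw)f(x',w,t),
\end{equation}
and on $B'_R$ it satisfies
\begin{equation}\label{smoothing}
\|w(\cdot,t)\|_{C^2}\leq C_0t^{-\eps},\qquad\|w(\cdot,t)\|_{C^\gamma}+\|\partial_tw(\cdot,t)\|_{C^{\gamma-2}}\leq C_0t^{-1+4\eps}.
\end{equation}
\end{itemize}
\end{defn}
Equation \eqref{graph} is \eqref{pde} for the function $w-x_N$, with $\kappa\A$ and $f$ in place of $\A$ and $g$.

\section{Convergence of the discrete flows}\label{sec:conv}
\subsection{The speed of slabs}
The slabs $S_d=\{|x_1|<d\}$ are stationary for the unforced limit flow. In the scheme, their two faces attract each other through the tail of the kernel. This is the origin of the scale $\rho_h$.

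\begin{prop}\label{prop:slab}
Assume \eqref{heavy}. There exists $c_0>0$ such that, if $d_0\geq\ell$, $d\leq d_0$ and $E\subset S_d$ is measurable, then $\{J_h*\chi_E>0\}\subset S_{d'}$, where $d'=d-c_0\ell^{1+\alpha}d_0^{-\alpha}$.
\end{prop}
\begin{proof}
We may assume that $d>0$ and $E=S_d$. The function $p(s)=\int_{\R^{N-1}}P(s,y)\,dy$ is even and $c(1+|s|)^{-1-\alpha}\leq p(s)\leq C$. With $\xi=d-|x_1|$,
\[
J_h*\chi_{S_d}(x)=2\int_0^{\xi/\ell}p\,ds-2\int_{(2d-\xi)/\ell}^\infty p\,ds.
\]
This is negative if $\xi\leq0$, and at most $C\xi/\ell-c(\ell/d_0)^\alpha$ if $\xi>0$. Hence it can be positive only if $\xi>c_0\ell^{1+\alpha}d_0^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $u(\cdot,t)=u_0$ for all $t$. Let $n\geq1/c_0$ and
\[
d_0=(c_0n)^{\frac1{1+\alpha}}\ell=(c_0nh)^{\frac1{1+\alpha}}\rho_h.
\]
Then $d_0\geq\ell$ and $nc_0\ell^{1+\alpha}d_0^{-\alpha}=d_0$. By Proposition~\ref{prop:slab}, every subset of $S_{d_0}=\{u_0>-d_0\}$ has disappeared after $n$ steps. Thus $v_h(\cdot,nh)\leq-d_0$, while $u(0,nh)=0$.
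\end{proof}

\subsection{An approximate inclusion principle}
Theorem~\ref{thm:main} rests on the next statement.

\begin{prop}\label{prop:inclusion}
There exists $C$ such that, for $h$ small, every subflow $A$ and every discrete superflow $(E_n)$ with $A(0)+B_{C\delta_h}\subset E_0$ satisfy $A(nh)\subset E_n$ whenever $nh\leq T$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $E_n=\{u_h(\cdot,nh)=1\}$ form a discrete superflow, because $u_h(\cdot,nh)\geq\chi_{E_n}$ and $J_h\geq0$. Let $u_j$ be the solution of \eqref{pde} with datum $\min\{u_0,j-|x|\}$, $j\geq1$. These data have a common modulus of continuity, so $u_j\to u$ locally uniformly by compactness and uniqueness. Comparison with the supersolution $j+1+Ct-\sqrt{1+|x|^2}$ shows that the sets $\{u_j\geq s\}$ are compact. Hence they are subflows.

Let $C$ be as in Proposition~\ref{prop:inclusion} and suppose that $u(x,nh)>s>\omega_0(C\delta_h)$. For $j$ large, $(x,nh)$ belongs to $A=\{u_j\geq s\}$, and $A(0)+B_{C\delta_h}\subset\{u_0>0\}\subset E_0$. Therefore $x\in E_n$, which is the first assertion. For the second, note that $-u$ solves the equation with force $-g$, and that the sets $\{u_h(\cdot,nh)=-1\}$ form a discrete superflow for that force.
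\end{proof}

The rest of this section proves Proposition~\ref{prop:inclusion}. We use the following result, established in Section~\ref{sec:barriers}. It is essential that the constants do not depend on $K$, and that the two radii $2$ add up to exactly $4$.

\begin{prop}\label{prop:barrier}
There exist $R,\tau\in(0,1)$ and $C_0\geq1$, depending only on $N,\alpha,P$, with the following property. Let $K\subset\R^N$ be compact and nonempty, let $\kappa\in[1/2,1]$, and let $f$ be continuous with $\sup_t\|f(\cdot,t)\|_{C^2}\leq1$. Then there is a regular flow with data $(\kappa,f)$ and constants $(R,\tau,C_0)$ such that
\[
K+B_2\subset U_0,\qquad U_0+B_2\subset K+B_4.
\]
\end{prop}

From now on we measure lengths in units of $r=\rho_h$ and times in units of $r^2$. Put
\[
\lambda=\frac\ell r,\qquad k=\frac h{r^2},\qquad \eta=r\delta_h,\qquad J(x)=\lambda^{-N}P(x/\lambda),\qquad G(x,t)=r\,g(rx,r^2t),
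\]
where $g$ is extended to be constant in time for $t\leq0$ and for $t\geq T$. In the new units, subflows refer to the force $G$, the time step is $k$, and discrete superflows satisfy
\[
E_{n+1}\supset\Big\{\frac\lambda k\,J*\chi_{E_n}+G(\cdot,nk)>0\Big\}.
\]
Besides continuity, we use only the following properties of $G$, which are invariant under time shifts:
\begin{equation}\label{G}
|G|\leq\Lambda r,\qquad|G(x,t)-G(y,t)|\leq\Lambda r^2|x-y|,\qquad|G(x,t)-G(x,t')|\leq\eta\ \text{ if }|t-t'|\leq k.
\end{equation}
Let $f$ be the convolution of $G$ in space with a fixed mollifier supported in $B_1$. Then $f$ also satisfies \eqref{G}, $|f-G|\leq\Lambda r^2$, and $\|f(\cdot,t)\|_{C^2}\leq1$ for $h$ small. Finally, set
\[
t_*=\eta^{\frac1{1-\eps}},\qquad\kappa=\begin{cases}1&\text{if }\alpha>1,\\ L^{-1}\ln(1/\lambda)&\text{if }\alpha=1.\end{cases}
\]
By \eqref{width} and \eqref{rho},
\begin{equation}\label{identities}
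k=\lambda^2L,\qquad\lambda^{1+\alpha}=h=kr^2,\qquad r^2\leq\eta\leq r^2+2\Lambda r.
\end{equation}
If $\alpha>1$, then $r^2=\lambda^{\alpha-1}$. If $\alpha=1$, then $r^2=1/L$, $\lambda=e^{-L}\sqrt L$ and $\kappa=1-\frac{\ln L}{2L}$. In both cases $r$, $\lambda$, $k/\lambda$, $\eta$ and $t_*$ tend to $0$ with $h$. In view of \eqref{exponents}, for $h$ small,
\begin{equation}\label{small}
k^{1-5\eps}\leq\eta,\qquad k\leq t_*\leq\tau/2,\qquad\kappa\in[1/2,1],\qquad(1-\kappa)^2\leq\eta.
\end{equation}
In the next two subsections, $(U_t)$ is any regular flow with these data $(\kappa,f)$ and with the constants of Proposition~\ref{prop:barrier}.

\subsection{The consistency}
We first expand the convolution near a graph.

\begin{lemma}\label{lem:expansion}
Let $U$ be measurable with $U\cap Z_R=\{x\in Z_R:x_N<w(x')\}$, where $|w|\leq R/4$, $w(0)=0$ and $Dw(0)=0$. Suppose that $\|w\|_{C^2}\leq M$ and $\|w\|_{C^\gamma}\leq H$ on $B'_R$, with $1\leq M\leq H$. If $h$ is small, $|\xi_0|\leq\min\{R/4,kM\}$ and $-R/4\leq\xi\leq\xi_0$, then
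\[
b(0)\,\frac\lambda k\,J*\chi_U(\xi e_N)\geq\kappa\tr(a(0)D^2w(0))-\frac{\xi_0}k-Cr^2M^2H.
\]
\end{lemma}
\begin{proof}
By \eqref{decay},
\begin{equation}\label{Jdecay}
|D^jJ(z)|\leq C\lambda^\alpha(\lambda+|z|)^{-N-\alpha-j},\qquad0\leq j\leq m.
\end{equation}
Put $v=w-\xi_0$, so that $|v|\leq R/2$ and $|v(z')|\leq M(|z'|^2+k)$. For $z$ in $Z'=B'_R\times(-R/2,R/2)$ we have $\chi_U(\xi e_N+z)\geq\sign(v(z')-z_N)$. The mass of $J$ outside $Z'$ is at most $C\lambda^\alpha$, and $\int_{Z'}J(z)\sign(-z_N)\,dz=0$ because $J$ is even. Hence
\begin{equation}\label{layer}
J*\chi_U(\xi e_N)\geq2\int_{B'_R}\int_0^{v(z')}J(z',z_N)\,dz_N\,dz'-C\lambda^\alpha.
\end{equation}
We claim that replacing $J(z',z_N)$ by $J(z',0)$ changes the integral by at most $C\lambda^\alpha M^2H$.

\emph{Case 1:} $\alpha\in[1,2)$. By \eqref{Jdecay} with $j=1$, the change is at most
\[
C\lambda^\alpha M^2\int_{B'_R}\frac{|z'|^4+k^2}{(\lambda+|z'|)^{N+\alpha+1}}\,dz'\leq CM^2(\lambda^\alpha+k^2\lambda^{-2}),
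\]
and $k^2\lambda^{-2}=\lambda^2L^2\leq\lambda^\alpha$ for $h$ small.

\emph{Case 2:} $\alpha\in[2,3)$. Now $k=\lambda^2$, so $|v|\leq M(\lambda+|z'|)^2$, and $\gamma>3$. Taylor's formula gives
\[
\int_0^{v}\big(J(z',z_N)-J(z',0)\big)\,dz_N=\tfrac12\,\partial_NJ(z',0)\,v^2+O\big(\lambda^\alpha(\lambda+|z'|)^{-N-\alpha-2}|v|^3\big).
\]
The function $\partial_NJ(\cdot,0)$ is odd, so only the odd part of $v^2$ contributes to the integral over $B'_R$. Since $|v(z')-v(-z')|\leq CH|z'|^3$, that part is at most $CMH(\lambda+|z'|)^5$ in absolute value. The change is therefore at most
\[
C\lambda^\alpha(MH+M^3)\int_{B'_R}(\lambda+|z'|)^{4-N-\alpha}\,dz',
\]
and the last integral is bounded because $\alpha<3$. This proves the claim.

It remains to compute $2\int_{B'_R}J(z',0)v(z')\,dz'$. As $J(\cdot,0)$ is even, $w$ may be replaced by its even part. That part differs from $\frac12\langle D^2w(0)z',z'\rangle$ by at most $CH|z'|^\gamma$, and $\int_{B'_R}J(z',0)|z'|^\gamma\,dz'\leq C\lambda^\alpha$ because $\gamma>1+\alpha$. Moreover, \eqref{decay}--\eqref{logmoment} and the choice of $\kappa$ give
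\[
2\int_{B'_R}J(z',0)\,dz'=\frac1{\lambda b(0)}+O(\lambda^\alpha),\qquad
\int_{B'_R}J(z',0)\,z'\otimes z'\,dz'=\frac{k\kappa}{\lambda b(0)}\,a(0)+O(\lambda^\alpha).
\]
We insert these into \eqref{layer}, multiply by $b(0)\lambda/k$, and use $\lambda^{1+\alpha}/k=r^2$.
\end{proof}

\begin{prop}\label{prop:step}
Let $h$ be small, $t\in[t_*,\tau-k]$ and $s\in[1,2]$. If $E$ is measurable and $U_t+B_s\subset E$, then
\[
U_{t+k}+B_{s'}\subset\Big\{\frac\lambda k\,J*\chi_E+G(\cdot,t)>0\Big\},\qquad\text{where }s'=s-Ck\eta\,t^{-1+2\eps}.
\]
\end{prop}
\begin{proof}
Put $\Theta=t^{-1+2\eps}$. Then $\Theta\geq1$ and $\eta\Theta\leq t_*^{\eps}$, which tends to $0$ with $h$. It suffices to find, for each $x\in U_{t+k}$, a point $y$ such that
\begin{equation}\label{goal}
|x-y|\leq Ck\eta\Theta,\qquad\frac\lambda k\,J*\chi_{U_t}(y)+G(y,t)>2\Lambda\eta.
\end{equation}
Indeed, for $z\in B_s$ we have $U_t+z\subset E$, so $J*\chi_E(y+z)\geq J*\chi_{U_t}(y)$, while $G(y+z,t)\geq G(y,t)-2\Lambda\eta$. Thus the set on the right-hand side contains $y+B_s\supset x+B_{s'}$.

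\emph{Case 1:} $x+B_{R/4}\subset U_t$. Then $J*\chi_{U_t}(x)\geq\frac12\int P$ for $h$ small. Since $\lambda/k\to\infty$, we can take $y=x$.

\emph{Case 2:} $x+B_{R/4}\not\subset U_t$. By (R1), $\dist(x,\partial U_t)<R/4$ for $h$ small. Apply (R2) at a point of $\partial U_t$ nearest to $x$. In those coordinates $x=\xi_1e_N$, with $|\xi_1|<R/4$ and $\xi_1<w(0,t+k)$. Let
\[
V=\partial_tw(0,t)=\kappa\tr(a(0)D^2w(0,t))+b(0)f(0,t).
\]
Put $M=C't^{-\eps}$ and $H=C't^{-1+4\eps}$, with $C'\geq C_0$ so large that $|V|+1\leq M$. Then $1\leq M\leq H$ and $M^2H\leq C\Theta$.

Let $t'\in[t,t+k]$. By \eqref{smoothing}, the difference $w(\cdot,t')-w(\cdot,t)$ has norm at most $kH$ in $C^{\gamma-2}$ and at most $2H$ in $C^\gamma$. By interpolation, \eqref{exponents} and \eqref{small}, its $C^2$ norm is at most $CHk^{(\gamma-2)/2}\leq CH\eta$. Equation \eqref{graph} and the bounds \eqref{G} for $f$ then give $|\partial_tw(0,t')-V|\leq CMH\eta$. Integrating in $t'$,
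\begin{equation}\label{timestep}
\xi_1<w(0,t+k)\leq kV+Ck\eta\Theta.
\end{equation}
Now let $\xi_0=k(V-C_1\eta\Theta)$, with $C_1$ to be chosen, and $y=\min\{\xi_0,\xi_1\}e_N$. For $h$ small, depending on $C_1$, we have $C_1\eta\Theta\leq1$, and so $|\xi_0|\leq kM\leq C'k^{1-\eps}\leq R/4$. Lemma~\ref{lem:expansion} yields
\[
\frac\lambda k\,J*\chi_{U_t}(y)\geq-f(0,t)+\Big(\frac{C_1}{b(0)}-C\Big)\eta\Theta,
\]
with $C$ independent of $C_1$. Since $|G(y,t)-f(0,t)|\leq2\Lambda\eta$, the second inequality in \eqref{goal} holds once $C_1$ is fixed large enough. The first one follows from \eqref{timestep}.
\end{proof}

\subsection{The distance between a subflow and a regular flow}
If $\alpha=1$, the curvature coefficients of the two flows differ by a multiple of $1-\kappa$, which can be much larger than $\eta$. As in continuous dependence estimates for viscosity solutions \cite{JK}, only the square of this difference matters. This is what gives the optimal rate for $\alpha=1$.

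\begin{lemma}\label{lem:avoid}
Let $h$ be small, and let $A$ be a subflow with force $G$ on a time interval containing $[t_*,t^*]$, where $t^*\leq\tau$. If $d\geq3/2$ and $\dist(A(t_*),U_{t_*}^c)\geq d$, then
\[
\dist(A(t),U_t^c)\geq d-C(\eta+r^2d)\quad\text{for all }t\in[t_*,t^*].
\]
\end{lemma}
\begin{proof}
Let $\zeta(t)=d-\eta-C_2(\eta+r^2d)(t-t_*)$, with $C_2$ to be chosen. For $h$ small, depending on $C_2$ but not on $d$, we have $1\leq\zeta\leq d$ on $[t_*,t^*]$. Suppose that $\dist(A(t),U_t^c)\leq\zeta(t)$ at some time in this interval. By the compactness of $A$ and (R1), there is a first such time $t_0>t_*$. By (S1) and (R1), equality holds at $t_0$.

Choose $y_0\in A(t_0)$ and $x_0\in\partial U_{t_0}$ at distance $\zeta(t_0)$, and apply (R2) at $x_0$. Then $y_0=-\zeta(t_0)e_N$. Put $q=\sqrt\kappa$. If $(x,t)\in A$ is close to $(y_0,t_0)$ and $t\leq t_0$, then the point $(qx',w(qx',t))$ of $U_t^c$ lies at distance at least $\zeta(t)$ from $x$, and its last coordinate exceeds $x_N$. Hence
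\[
x_N\leq\psi(x',t):=w(qx',t)-\sqrt{\zeta(t)^2-(1-q)^2|x'|^2},
\]
with equality at $(y_0,t_0)$. At $(0,t_0)$ we have $D\psi=0$ and $D^2\psi=\kappa D^2w+(1-q)^2\zeta^{-1}\Id$. Subtracting \eqref{graph} from the inequality in (S2), and using \eqref{G} and \eqref{small}, we find
\[
C_2(\eta+r^2d)=-\zeta'(t_0)\leq\frac{(1-q)^2}{\zeta(t_0)}\tr a(0)+b(0)\big(G(y_0,t_0)-f(x_0,t_0)\big)\leq C(\eta+r^2d).
\]
Here $C$ does not depend on $C_2$, so $C_2>C$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inclusion}]
We work in the new units. Let $j_*=\lfloor\tau/(2k)\rfloor$. We claim that there is a constant $C_3$ such that, if $d\geq4$ and $A(nk)+B_d\subset E_n$, then
\begin{equation}\label{block}
A((n+j)k)+B_{d-C_3(\eta+r^2d)}\subset E_{n+j}\quad\text{for }0\leq j\leq j_*,\ (n+j)h\leq T.
\end{equation}
We may assume that $A(nk)\neq\emptyset$, since otherwise all later slices are empty. Shift the time variable in $A$, $G$ and $f$ so that step $n+j$ takes place at the time $t_j=t_*+jk\leq\tau$. Let $(U_t)$ be given by Proposition~\ref{prop:barrier} for $K=\{\dist(\cdot,A(t_*))\leq d-4\}$. Then $A(t_*)+B_{d-2}\subset U_0$ and $U_0+B_2\subset E_n$. Since $t_*^{1-\eps}=\eta$, property (R1) gives
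\[
A(t_*)+B_{d-2-C_0\eta}\subset U_{t_*},\qquad U_{t_*}+B_{2-C_0\eta}\subset E_n.
\]
From the first inclusion and Lemma~\ref{lem:avoid},
\[
A(t_j)+B_{d-2-C(\eta+r^2d)}\subset U_{t_j}.
\]
To the second inclusion we apply Proposition~\ref{prop:step} repeatedly. As $t_*\geq k$, the radius loses in total at most
\[
C\eta\sum_{j<j_*}k\,t_j^{-1+2\eps}\leq C\eta\int_0^\tau t^{-1+2\eps}\,dt\leq C\eta.
\]
In particular it stays in $[1,2]$ for $h$ small, and $U_{t_j}+B_{2-C\eta}\subset E_{n+j}$. The two inclusions at time $t_j$ together give \eqref{block}.

The time interval $[0,T/r^2]$ is covered by $I\leq C/r^2$ blocks of $j_*$ steps. Let $d_0=C_4\eta/r^2$ and $d_{i+1}=(1-C_3r^2)d_i-C_3\eta$. For $h$ small and $i\leq I$,
\[
d_i\geq(1-C_3r^2)^Id_0-IC_3\eta\geq(cC_4-C)\,\eta/r^2.
\]
Since $\eta\geq r^2$, we can fix $C_4$ so that $d_i\geq4$ for all $i\leq I$. If $A(0)+B_{d_0}\subset E_0$, we may then apply \eqref{block} to each block in turn, and we get $A(nk)\subset E_n$ whenever $nh\leq T$. In the original units the initial gap is $rd_0=C_4\delta_h$, as required.
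\end{proof}

\section{Construction of the regular flows}\label{sec:barriers}
\subsection{Interposition with uniform bounds}
Ilmanen's lemma \cite{Ilmanen,Bernard} separates two sets by a $C^{1,1}$ hypersurface with no loss of distance. We need a bound on its geometry that is independent of the sets, including at places where they are far apart. The first step is a uniform form of Sard's theorem, obtained by the colouring device of Donaldson \cite{Donaldson}.

\begin{lemma}\label{lem:sard}
For $M>0$ and $\theta\in(0,1)$ there exists $c=c(N,M,\theta)>0$ with the following property. If $W$ is smooth and $\|W\|_{C^{N+1}(\R^N)}\leq M$, then there is a smooth $\widetilde W$ with $\|\widetilde W-W\|_{C^{N+1}}\leq\theta$ and $|\widetilde W|+|D\widetilde W|\geq c$ in $\R^N$.
\end{lemma}
\begin{proof}
We first show that for each $\beta>0$ there is $c(\beta)>0$ with this property: if $\|Y\|_{C^{N+1}}\leq M+1$, then $|Y+s|+|DY|\geq c(\beta)$ on $[0,1]^N$ for some $s\in[-\beta,\beta]$. If not, a sequence of counterexamples, with constants tending to $0$, converges in $C^N_{\mathrm{loc}}$ to a function $Y_\infty$. By Sard's theorem, $Y_\infty$ has a regular value $-s\in[-\beta,\beta]$. Then $|Y_\infty+s|+|DY_\infty|$ has a positive minimum on the cube, which is a contradiction.

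Divide the closed unit lattice cubes into $2^N$ classes according to the parities of their coordinates. Fix a smooth cutoff equal to $1$ near $[0,1]^N$ and supported in its $\frac13$-neighborhood. Its translates to the cubes of one class have disjoint supports. We modify $W$ in $2^N$ stages. At stage $i$ we add, for each cube of the $i$-th class, its cutoff multiplied by a number in $[-\beta_i,\beta_i]$, chosen so that the new function $Y$ satisfies $|Y|+|DY|\geq c(\beta_i)$ on that cube. We take $\beta_i=\beta_i(N,M,\theta)$ so small that the whole $i$-th modification has $C^{N+1}$ norm at most
\[
2^{-N-1}\min\{\theta,c(\beta_1),\dots,c(\beta_{i-1})\}.
\]
The final function has the required properties, with $c=\frac12\min_ic(\beta_i)$.
\end{proof}

\begin{lemma}\label{lem:interposition}
There exist $c,C>0$, depending only on $N$, such that for each nonempty compact $K\subset\R^N$ there is a function $F$ with
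\[
\|F\|_{C^{1,1}(\R^N)}\leq C,\qquad|F|+|DF|\geq c\ \text{ in }\R^N,\qquad F\leq-\tfrac14\ \text{ outside }K+B_4,
\]
for which $U=\{F>0\}$ satisfies $K+B_2\subset U$ and $U+B_2\subset K+B_4$.
\end{lemma}
\begin{proof}
Let $d_1=\dist(\cdot,K)$ and $d_2=\dist(\cdot,(K+B_4)^c)$, so that $d_1+d_2\geq4$. Let $\sigma>0$ be a small number, to be fixed in terms of $N$, and let $X=\{d_1+d_2\leq4+2\sigma^2\}$. Take a smooth $\phi:\R^N\to[0,1]$ with $\phi=0$ on $X$, $\phi=1$ outside $X+B_\sigma$, and $|D^j\phi|\leq C\sigma^{-j}$ for $j=1,2$. Then
\[
f_1:=2-d_1+\sigma^2\phi\ \leq\ f_2:=d_2-2-\sigma^2\phi.
\]
Fix a smooth, odd, nondecreasing $\zeta:\R\to\R$ which is the identity on $[-\frac12,\frac12]$ and constant on $[1,\infty)$. The function $\zeta(f_i)$ is constant on $\{d_i<1\}$, and $D^2d_i\leq2\,\Id$ in the sense of distributions on $\{d_i>\frac12\}$. Hence
\[
D^2\zeta(f_1)\geq-C_5\Id,\qquad D^2\zeta(f_2)\leq C_5\Id\qquad\text{in }\R^N,
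\]
with $C_5$ independent of $K$ and $\sigma$.

We insert a $C^{1,1}$ function between these two by means of a convex envelope, as in \cite{ALM}. Let $Q=C_5|x|^2/2$ and let $\Gamma$ be the convex envelope of $\zeta(f_2)+Q$. It lies above the convex function $\zeta(f_1)+Q$. The symmetric second differences of $\zeta(f_2)+Q$ with increment $z$ are at most $2C_5|z|^2$. Translating by $\pm z$ all the points of a convex combination that represents $x$, and taking the infimum over such combinations, we get
\[
0\leq\Gamma(x+z)+\Gamma(x-z)-2\Gamma(x)\leq2C_5|z|^2.
\]
Thus $W=\Gamma-Q$ satisfies $\zeta(f_1)\leq W\leq\zeta(f_2)$ and $-C_5\Id\leq D^2W\leq C_5\Id$. In particular $\|W\|_{C^{1,1}}\leq C$.

We claim that, for $\sigma$ small,
\begin{equation}\label{tight}
x\in X+\overline B_\sigma\ \text{ and }\ |W(x)|\leq\sigma\quad\Longrightarrow\quad|DW(x)|\geq\tfrac12.
\end{equation}
At such a point $f_1\leq\sigma$, $f_2\geq-\sigma$ and $f_2-f_1\leq d_1+d_2-4\leq3\sigma$. So $f_1(x)\geq-4\sigma$ and $d_1(x)>1$. Let $y$ be obtained by moving $x$ a distance $\sqrt\sigma$ towards a nearest point of $K$. Then $f_1(y)\geq\sqrt\sigma-5\sigma$, whence
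\[
\sqrt\sigma-5\sigma\leq W(y)\leq\sigma+\sqrt\sigma\,|DW(x)|+C_5\sigma.
\]
This proves \eqref{tight}. We fix $\sigma$ so small that, in addition, $\sigma^2(1+|D\phi|)\leq\frac14$.

By mollification and Lemma~\ref{lem:sard}, there is a smooth $\widetilde W$ with $\|\widetilde W-W\|_{C^1}\leq\sigma^2$, $\|\widetilde W\|_{C^2}\leq C$ and $|\widetilde W|+|D\widetilde W|\geq c$. Define
\[
F=W+\phi\,(\widetilde W-W).
\]
Then $\|F\|_{C^{1,1}}\leq C$, $|F-W|\leq\sigma^2\phi$ and $|DF-DW|\leq\frac14$. Outside the closed set $X+\overline B_\sigma$ we have $F=\widetilde W$. On that set, \eqref{tight} gives $|F|\geq\sigma/2$ or $|DF|\geq\frac14$. Hence $|F|+|DF|\geq c$ everywhere.

Where $d_1<2$, we have $W\geq\zeta(f_1)>\sigma^2\phi$, so $F>0$. In the same way, $F<0$ where $d_2<2$. These are the two inclusions. Where $d_2=0$, we have $W\leq-\frac12$, so $F\leq-\frac14$.
\end{proof}

\subsection{Short time existence and smoothing}
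We use two results on linear uniformly parabolic equations in nondivergence form. The first is the $L^p$ theory \cite[Chapter~IV, \S\S9--10]{LSU}. With continuous leading coefficients, bounded lower order terms and source, and $C^{1,1}$ initial data, the Cauchy problem on a closed manifold has a unique solution in $W^{2,1}_p$ for large finite $p$. Its local $W^{2,1}_p$ norms, up to the initial time, are controlled by its supremum and by the local bounds on the data, including the modulus of continuity of the leading coefficients.

The second is the interior Schauder theory in the space variables \cite{Brandt,Knerr,Lieberman}. Let $s\in(0,2)\setminus\{1\}$, and let the coefficients and the source be continuous, and bounded in $C^s$ uniformly in time. Then a bounded $W^{2,1}_p$ solution is classical, and on smaller cylinders it is bounded in $C^{2+s}$, uniformly in time, in terms of these bounds, the ellipticity and its supremum. No modulus of continuity in time enters the estimate. The case $s>1$ follows from the case $s<1$ by difference quotients.

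\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
In this proof all constants depend only on $N,\alpha,P$.

\emph{Step 1: a reference hypersurface.} Let $F$ be given by Lemma~\ref{lem:interposition} and let $F_\sigma$ be its mollification at a small scale $\sigma$. Then $\|F_\sigma-F\|_{C^1}\leq C\sigma$, $\|F_\sigma\|_{C^2}\leq C$ and $|F_\sigma|+|DF_\sigma|\geq c$, with constants independent of $\sigma$. So $\Sigma=\{F_\sigma=0\}$ is a smooth closed hypersurface, with normal $\nu=-DF_\sigma/|DF_\sigma|$. These bounds provide $\delta\in(0,1)$, independent of $\sigma$, such that $(y,s)\mapsto y+s\nu(y)$ is a diffeomorphism of $\Sigma\times(-4\delta,4\delta)$ onto a neighborhood of $\Sigma$, and $\partial_sF(y+s\nu(y))\leq-c$ there. We denote its inverse by $x\mapsto(\pi(x),s(x))$. The same bounds show that $F$ and $F_\sigma$ have the same sign at distance more than $C\sigma$ from $\Sigma$.

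For a continuous $v:\Sigma\to[-\delta,\delta]$, let $U[v]$ be the open set that agrees with $\{s<v\circ\pi\}$ in the tube $\{|s|<2\delta\}$ and with $\{F_\sigma>0\}$ outside it. By the implicit function theorem, $\{F>0\}=U[v_0]$ with $\|v_0\|_{C^1}\leq C\sigma$. We fix $\sigma=\sigma(N)$ so that $\|v_0\|_{C^1}\leq\delta/2$. Then $\Sigma$ is covered by charts of uniform size with uniform bounds on derivatives of each order, the derivatives of $\pi$ and $s$ are uniformly bounded in the tube, and $\|v_0\|_{C^{1,1}}\leq C$.

\emph{Step 2: existence.} We look for $U_t=U[v(\cdot,t)]$. Insert $\Phi(x,t)=v(\pi(x),t)-s(x)$ into \eqref{pde}, with $\kappa\A$ and $f$ in place of $\A$ and $g$, and evaluate on $\{\Phi=0\}$. This gives an equation on $\Sigma$,
\begin{equation}\label{onSigma}
\partial_tv=\mathbf a^{ij}(y,v,\nabla v)\nabla^2_{ij}v+\mathbf b(y,t,v,\nabla v),\qquad v(\cdot,0)=v_0,
\end{equation}
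where $\mathbf a=\kappa\,D\pi\,(\mu\A)(D\Phi)\,D\pi^{\mathrm T}$. For $|v|\leq\delta$ and $|\nabla v|\leq1$, the function $\mathbf b$ is continuous and bounded, and $\mathbf a$ is Lipschitz. Moreover, $\mathbf a$ is uniformly elliptic, because the range of $D\pi^{\mathrm T}$ is orthogonal to $\nu$ while $\langle D\Phi,\nu\rangle=-1$.

Let $\mathcal K$ be the closed convex set of $v\in\mathcal C^{3/2}(\Sigma\times[0,\tau])$ with $v(\cdot,0)=v_0$ and $\|v-v_0\|_{\mathcal C^{3/2}}\leq\delta/2$. Given $v\in\mathcal K$, evaluate $\mathbf a$ and $\mathbf b$ along $v$, extend them to be constant in time on $[\tau,1]$, and let $\tilde v$ solve the resulting linear problem. The maximum principle gives $|\tilde v|\leq C$. The local $L^p$ estimates with $p=(N+1)/(2\eps)$ and the embedding $W^{2,1}_p\subset\mathcal C^{2-2\eps}$ then give
\begin{equation}\label{holder}
\|\tilde v\|_{\mathcal C^{2-2\eps}}\leq C,
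\end{equation}
with $C$ independent of $\tau$ and of the size of $\Sigma$. Since $\tilde v-v_0$ vanishes at $t=0$, its $\mathcal C^{3/2}$ norm on $\Sigma\times[0,\tau]$ is at most $C\tau^{1/4-\eps}$. So for $\tau$ small, $v\mapsto\tilde v$ maps $\mathcal K$ into itself. This map is compact by \eqref{holder}, and continuous by the $W^{2,1}_p$ bound and uniqueness for the linear problem. Schauder's fixed point theorem provides a solution $v\in W^{2,1}_p$ of \eqref{onSigma} satisfying \eqref{holder}. In particular $|v(y,t)-v(y,t')|\leq C|t-t'|^{1-\eps}$, which gives (R1). The inclusions for $U_0$ are those of Lemma~\ref{lem:interposition}.

\emph{Step 3: local graphs.} In the tube, $\Phi$ is bounded in $\mathcal C^{2-2\eps}$ and $|D\Phi|\geq1$. Given $x_0\in\partial U_{t_0}$, take coordinates with origin $x_0$ in which $e_N$ is the outer normal. We choose first $R$ and then $\tau\leq R^2$ small. The implicit function theorem then represents $U_t$ in $B'_{2R}\times(-R,R)$, for all $t\in[0,\tau]$, as the subgraph of a function $w$ with
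\[
|w|\leq R/4,\qquad|Dw|\leq1,\qquad\|w\|_{\mathcal C^{2-2\eps}}\leq C,
\]
and $w(0,t_0)=0$, $Dw(0,t_0)=0$. Furthermore $w\in W^{2,1}_p$, and $w$ solves \eqref{graph} almost everywhere because the level set equation is geometric.

\emph{Step 4: smoothing.} Fix $z\in B'_R$ and $t_1\in(0,\tau]$, and put $\varrho=\sqrt{t_1}\leq R$. On $B_1'\times(-1,0]$ define
\[
\hat w(y,t)=\varrho^{-2+2\eps}\big(w(z+\varrho y,t_1+\varrho^2t)-w(z,t_1)-\varrho\langle Dw(z,t_1),y\rangle\big).
\]
Then $\|\hat w\|_{\mathcal C^{2-2\eps}}\leq C$ and
\[
\partial_t\hat w=\kappa\tr(a(q)D^2\hat w)+\varrho^{2\eps}b(q)f(z+\varrho y,w,t_1+\varrho^2t),\qquad q=Dw(z,t_1)+\varrho^{1-2\eps}D\hat w.
\]
The coefficients and the source are continuous and bounded in $C^{1-2\eps}$. By the Schauder estimate, $\hat w$ is classical and bounded in $C^{3-2\eps}$ on a smaller cylinder. Recall that $a,b\in C^{m-1,1}$, $\|f(\cdot,t)\|_{C^2}\leq1$ and $\gamma-2<\min\{m,2-2\eps\}$. Hence the coefficients and the source are bounded in $C^{\gamma-2}$ on that cylinder. A second application of the estimate, together with the equation, yields
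\[
\|\hat w(\cdot,0)\|_{C^\gamma(B'_{1/4})}+\|\partial_t\hat w(\cdot,0)\|_{C^{\gamma-2}(B'_{1/4})}\leq C.
\]
We now scale back. For pairs of points at distance at least $\varrho/4$, the H\"older quotients are estimated by the supremum bounds. Since $\varrho^{-2\eps}=t_1^{-\eps}$ and $\varrho^{2-2\eps-\gamma}=t_1^{-1+4\eps}$, we obtain \eqref{smoothing}. Thus (R2) holds.
\end{proof}

\section{Evolution of mean convex sets}\label{sec:mc}
Theorem~\ref{thm:main} confines the discrete front between two nearby level sets of $u$. In the mean convex case it can be compared with a single generalized front, before and after singularities such as neck pinches. We write $\Omega_t=\{u(\cdot,t)>0\}$ and $\Omega^h_{nh}=\{u_h(\cdot,nh)=1\}$.

\begin{cor}
Let $P$ be admissible and $g=0$. Let $\Omega_0$ be a bounded open set of class $C^2$, and let $u_0$ be the signed distance to $\partial\Omega_0$, positive inside. Assume that $\tr(\A(Du_0)D^2u_0)<0$ on $\partial\Omega_0$. Then there exist $C',h_0>0$, depending also on $\Omega_0$, such that
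\[
\Omega_{nh+C'\rho_h}\subset\Omega^h_{nh}\subset\Omega_{nh-C'\rho_h}\quad\text{whenever }h<h_0\text{ and }C'\rho_h\leq nh\leq T.
\]
\end{cor}
\begin{proof}
Choose $s_0,c_1>0$ such that, in $\{|u_0|<3s_0\}$, the function $u_0$ is $C^2$ and satisfies $\mu(Du_0)\tr(\A(Du_0)D^2u_0)\leq-c_1$. Let $\theta$ be the truncation to $[-s_0,s_0]$. Then $\theta(u_0-c_1t)$ is a supersolution for $t\leq s_0/c_1$. By comparison, $\theta(u(\cdot,s))\leq\theta(u_0-c_1s)$ for $0\leq s\leq s_0/c_1$. Comparing the solutions that start from these two functions, we get
\begin{equation}\label{lag}
\theta(u(\cdot,t+s))\leq\theta(u(\cdot,t)-c_1s)\quad\text{for all }t\geq0.
\end{equation}
Let $C$ be the constant of Theorem~\ref{thm:main} and take $s=2C\rho_h/c_1$, with $h$ so small that $c_1s<s_0$. If $u(x,nh+s)>0$, then \eqref{lag} gives $u(x,nh)>2C\rho_h$, so $x\in\Omega^h_{nh}$. If $u(x,nh-s)\leq0$, then \eqref{lag} gives $u(x,nh)\leq-2C\rho_h$, so $x\notin\Omega^h_{nh}$. The statement follows with $C'=2C/c_1$.
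\end{proof}

\end{document}
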